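# A short proof of Prasad's conjecture for regular supercuspidal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuijia Wang proved Prasad's multiplicity formula for regular supercuspidal representations of $G(E)$ when the quadratic extension $E/F$ is unramified, and for some particular groups when it is ramified. We give a much shorter proof, which applies to every quadratic extension and every tame quasi-split group. On the parameter side, a norm identity in an étale algebra replaces the root-by-root computation of base change. On the representation side, the signs cancel because the Galois symmetry of the inducing character fixes the parity of its depth along each root.

## 1. Introduction

Let $E/F$ be a quadratic extension of non-archimedean local fields of odd residual characteristic $p$, with Galois involution $\sigma$. Let $G$ be a quasi-split connected reductive $F$-group. Prasad [Pra15] attaches to these data a quasi-split form $G^{\rm op}$ of $G$ and a quadratic character $\omega$ of the $F$-points of each inner form of $G$. For a discrete series representation $\pi$ of $G(E)$ with Langlands–Vogan parameter $(\phi,\lambda_\pi)$, he conjectures that
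$$\sum_{z\in H^1(E/F,\,G(E))}\dim{\rm Hom}_{G_z(F)}(\pi,\omega)=\sum_{\tilde\phi}\dim{\rm Hom}_{\pi_0(S_{\tilde\phi})}(\mathbf 1,\lambda_\pi).\tag{1.1}$$
Here $\tilde\phi$ runs over the classes of parameters of $G^{\rm op}$ whose restriction to $W_E$ is $\phi$, and $S_{\tilde\phi}$ is the centralizer of $\tilde\phi$ in $\widehat G$. The Whittaker datum normalizing $\lambda_\pi$ is given by a Borel $F$-subgroup, with unipotent radical $N$, and a generic character of $N(E)$ trivial on $N(F)$.

Results on the conjecture include those of Kable [Kab04] for ${\rm GL}_n$, Feigon, Lapid and Offen [FLO12] for unitary groups, Anandavardhanan and Prasad [AP18] for ${\rm SL}_n$, and Beuzart-Plessis [BP18] for Steinberg representations.

The work closest to ours is that of Wang [Wan]. He combines Kaletha's regular supercuspidal packets [Kal19b] with a multiplicity formula of Hakim [Hak18] to reduce (1.1) to tori. What remains is an identity among four quadratic characters, his Character Comparison Conjecture. He tabulates these characters over ten types of roots. With a vanishing theorem of Zhang [Zha20b], the tables give (1.1) for unramified $E/F$. Separate computations treat ${\rm SL}_2$, ${\rm GL}_2$, and ${\rm GL}_n$ and ${\rm U}_{n,E/F}$ with $n$ odd. The following theorem contains all of these cases.

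**Theorem 1.** *Under the assumptions of §2.2, which are those of [Wan], identity (1.1) holds for every quadratic extension $E/F$ and every representation $\pi$ of $G(E)$ in a regular supercuspidal $L$-packet.*

We keep Wang's plan of writing both sides as sums over the $F$-forms of one torus, but we use none of his results. Three observations shorten the proof.

1. The $\chi$-data for $G^{\rm op}$ need never be computed. Any choice contributes exactly Prasad's character, by the identity (5.2).
2. The leading terms of the inducing character are anti-invariant under $\sigma$. This fixes the parities of the depths, and the remaining signs then cancel on each Galois orbit of roots. Zhang's theorem and the separate examples become unnecessary.
3. The same anti-invariance shows that the splitting invariant which normalizes the packet descends to $F$.

The main inputs are Kaletha's construction, the Langlands–Shelstad embeddings, the Hakim–Murnaghan reduction to depth zero, and an identity of Lusztig for Green functions. From the last two we derive the form of Hakim's formula that we need; Remark 8.1 explains why we do not quote it.

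Several ideas are borrowed. The derivation just mentioned follows Lusztig [Lus90], as do [HL12, Zha20a, Hak18]. The elements $\delta$ of §3.1 come from [LS87], and our use of them was suggested by Kaletha's double covers of tori [Kal19a]. Lemma 4.1 is a version of the classical formula for the spinor norm on a torus. For ${\rm GL}_2$, the parity constraint appears in [Wan], where it is credited to Blasco.

Sections 2–4 recall the correspondence and Prasad's character. Sections 5 and 6 compute the two sides of (1.1). Section 7 deduces Theorem 1 from an identity of characters, which is proved in Section 8.

## 2. Notations and conventions

### 2.1. Notations

For a local field $L$ we write $\Gamma_L\supset W_L\supset I_L\supset P_L$ for its Galois, Weil, inertia and wild inertia groups, and $k_L$ for its residue field. We fix a valuation ${\rm ord}$ on $F^s$. The quadratic character of a cyclic group $C$ of even order is ${\rm sgn}_C$. If $B$ is a product of local fields and $A$ is a quadratic étale $B$-algebra, then $\omega_{A/B}$ is the product of the class field characters of the factors. It is trivial on the split factors.

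Suppose that $\Gamma_L$ acts on a root system $\Phi$. Let $L_\alpha\supset L_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\{\pm\alpha\}$. The root $\alpha$ is *asymmetric* over $L$ if these fields are equal. Otherwise it is *symmetric*, and it is ramified or unramified according to $L_\alpha/L_{\pm\alpha}$. It is symmetric ramified exactly when $-\alpha\in I_L\alpha$.

Let $\Phi$ be the root system of a tame elliptic maximal torus over $L$, and let $x$ be the associated point of the reduced building. For a rational point $t$ of the torus, $\alpha(t)$ is a unit, with residue $\bar\alpha(t)$. The Moy–Prasad valuations $v_x(Y)$ of the nonzero vectors $Y\in\mathfrak g_\alpha(L_\alpha)$ form a coset $J^L_\alpha$ of ${\rm ord}(L_\alpha^\times)$. With $H_\alpha=d\alpha^\vee(1)$, we have
$$v_x(Y)+v_x(Y')={\rm ord}([Y,Y']/H_\alpha)\qquad(Y\in\mathfrak g_\alpha,\ Y'\in\mathfrak g_{-\alpha}).\tag{2.1}$$

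Since $p$ is odd, an involution of a pro-$p$ group has trivial $H^1$. In particular, fixed points lift through quotients by stable pro-$p$ subgroups. We use this without further comment.

### 2.2. Assumptions on $p$

The group $G$ splits over a tame extension. The prime $p$ is odd, is not bad for $G$, and divides neither $|\pi_0(Z(G))|$ nor $|\pi_1(G_{\rm der})|$.

## 3. The correspondence for regular supercuspidal representations

### 3.1. $L$-embeddings and $\chi$-data

Let $T$ be a torus over $L$ with a stable class of embeddings, called *admissible*, as a maximal torus of a quasi-split group. Admissible $L$-embeddings exist [Kal19b, §5.1]. Let $\Phi$ be the set of roots. We identify $\widehat T$ with a maximal torus of the dual group.

Let $A$ be the étale $L$-algebra of $\Gamma_L$-equivariant maps $\Phi\to F^s$. It has the involution $(\tau a)_\alpha=a_{-\alpha}$. A set of $\chi$-data is the same thing as a character $\chi$ of $A^\times$ extending $\omega_{A/A^\tau}$. Its component on the factor $L_\alpha^\times$ is $\chi_\alpha$. For $t\in T(L)$, Hilbert's Theorem 90 gives $\delta\in A^\times$ with
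$$\delta_\alpha/\delta_{-\alpha}=\alpha(t)\qquad(\alpha\in\Phi).\tag{3.1}$$

Langlands and Shelstad attach an $L$-embedding to $\chi$. Let $\phi_{\chi,\theta}$ be its composite with the parameter of a character $\theta$ of $T(L)$, taken up to $\widehat T$-conjugacy. We use three properties.

* **(L1)** The map $\theta\mapsto\phi_{\chi,\theta}$ is a bijection onto the $\widehat T$-classes of parameters that normalize $\widehat T$ and induce on it the given action of $W_L$ [LS87, §2.6].
* **(L2)** One has $\phi_{\chi',\theta}=\phi_{\chi,\theta\zeta}$, where $\zeta(t)=(\chi'/\chi)(\delta)$ with $\delta$ as in (3.1) [LS87, §§2.6, 3.3].
* **(L3)** For a finite separable extension $L'/L$, the restriction of $\phi_{\chi,\theta}$ to $W_{L'}$ is $\phi_{\chi\circ{\rm N},\,\theta\circ{\rm N}}$, where ${\rm N}$ denotes the norms from $A\otimes L'$ and $T(L')$ [Sch24, Theorem 64].

### 3.2. Kaletha's packets

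We recall [Kal19b, §§5.2–5.3]. Fix a regular supercuspidal parameter $\phi$ of $G_E$. Put
$$\widehat M=Z_{\widehat G}(\phi(P_E))^\circ,\qquad C=Z_{\widehat G}(\phi(I_E))^\circ,\qquad \widehat T=Z_{\widehat M}(C).$$
Then $C$ is a torus and $\widehat T$ is a maximal torus. With the action given by $\phi$, it is dual to a tame elliptic torus $T$ of $G_E$, and $S_\phi=\widehat T^{\Gamma_E}$. From now on $\Phi$ and $A$ belong to $T/E$.

Write $\phi=\phi_{\chi,\theta}$ with $\chi$ tame. The restriction of $\theta$ to $T(E)_{0+}$ does not depend on $\chi$. Let $r_\alpha\ge0$ be the depth of the character $\theta\circ{\rm N}_{E_\alpha/E}\circ\alpha^\vee$ of $E_\alpha^\times$. We have $r_\alpha=0$ exactly when $\alpha^\vee$ is a root of $\widehat M$, and no such $\alpha$ is symmetric ramified over $E$.

Let $\Lambda=\Lambda_F\circ{\rm tr}_{E/F}$, where $\Lambda_F$ is an additive character of depth zero. Choose $a\in A^\times$ with $\tau a=-a$ and ${\rm ord}(a_\alpha)=-r_\alpha$, such that for $r_\alpha>0$
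$$\theta({\rm N}_{E_\alpha/E}\,\alpha^\vee(1+y))=\Lambda({\rm tr}_{E_\alpha/E}(a_\alpha y))\qquad(y\in E_\alpha,\ {\rm ord}\,y\ge r_\alpha).\tag{3.2}$$
We now fix $\chi$, and hence $\theta$, as Kaletha does. The character $\chi_\alpha$ is trivial if $\alpha$ is asymmetric. It is the unramified quadratic character if $\alpha$ is symmetric unramified. If $\alpha$ is symmetric ramified, it is the tame extension of $\omega_{E_\alpha/E_{\pm\alpha}}$ with
$$\chi_\alpha(2a_\alpha)=\varepsilon(\tfrac12,\omega_{E_\alpha/E_{\pm\alpha}},\Lambda\circ{\rm tr}_{E_{\pm\alpha}/E}).\tag{3.3}$$

The members of the packet on $G(E)$ are indexed by the $G(E)$-classes of admissible $E$-embeddings $j:T\to G_E$. Fix the embedding $j$ belonging to $\pi$ and identify $T$ with $j(T)$. Then $\pi$ is obtained by Yu's construction from the pair $(T,\theta\epsilon_{\rm Kal})$. Here $\epsilon_{\rm Kal}(t)$ is the product, over the $\Gamma_E\times\{\pm1\}$-orbits of roots with $r_\alpha>0$, of the following factors:

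* ${\rm sgn}_{k_{E_\alpha}^\times}(\bar\alpha(t))$ if $\alpha$ is asymmetric and $r_\alpha/2\in J^E_\alpha$;
* ${\rm sgn}_{k_{E_\alpha}^1}(\bar\alpha(t))$ if $\alpha$ is symmetric unramified and $r_\alpha/2\in J^E_\alpha$, where $k^1_{E_\alpha}$ is the kernel of the norm to $k_{E_{\pm\alpha}}$;
* the toral invariant $f(\alpha)=\omega_{E_\alpha/E_{\pm\alpha}}([Y,\tau Y]/H_\alpha)$, where $0\ne Y\in\mathfrak g_\alpha(E_\alpha)$, if $\alpha$ is symmetric ramified and $\bar\alpha(t)=-1$;
* $1$ otherwise.

### 3.3. The base point

A pinning and $a$-data assign to each admissible embedding $j$ a splitting invariant ${\rm spl}(j)\in H^1(E,T)$ [LS87, §2.3]. Its defining cocycle is compatible with extension of the base field, and
$${\rm spl}(j')={\rm spl}(j)-{\rm inv}(j,j').\tag{3.4}$$
Suppose that the Whittaker datum $\mathfrak w$ is given by a pinning and the character $y\mapsto\Lambda(y/e)$, with $e\in E^\times$. The base point $j_{\mathfrak w}$ is the embedding whose splitting invariant, for this pinning and the $a$-data $ea$, is trivial. Thus
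$$\lambda_\pi={\rm inv}(j_{\mathfrak w},j)=-{\rm spl}(j)\in H^1(E,T)=\pi_0(\widehat T^{\Gamma_E})^*.$$
Neither $\chi$ nor $\lambda_\pi$ depends on the choice of $a$. Indeed, two choices differ by a principal unit when $r_\alpha>0$, and by a norm from $E_\alpha$ at every symmetric root.

This is the base point of [Kal19b, Lemma 6.2.2] and [FKS23, §4.4]. By [Kot99], it is the one that [Wan] describes through Kostant sections. Those references show that it gives the unique $\mathfrak w$-generic member when $F$ has characteristic zero and $p$ is large. The description above makes sense under §2.2 alone, and we take it as the normalization of the packet.

## 4. Prasad's group and character

The $L$-group of $G^{\rm op}$ is obtained from that of $G$ by composing the action of each element of $W_F\setminus W_E$ with the pinned Chevalley involution. This involution acts on the root datum by $-w_0$, where $w_0$ is the longest element of the Weyl group $W$.

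The half sum $\rho$ of the positive roots restricts to a homomorphism $Z(G_{\rm sc})\to\mu_2$, independent of the positive system. Pushing out $G_{\rm sc}$ along it gives a double cover of $G_{\rm ad}$. Its connecting map gives
$${\rm sp}:G(F)\to G_{\rm ad}(F)\to F^\times/F^{\times2}.$$
Prasad's character is $\omega=\omega_{E/F}\circ{\rm sp}$. By Tate duality, this is the character whose parameter is $W_F\to{\rm Gal}(E/F)=\{\pm1\}\xrightarrow{2\rho}Z(\widehat G)$. The same definition applies to inner forms.

**Lemma 4.1.** *Let $S$ be a maximal $F$-torus of an inner form of $G$. Let $s\in S(F)$, and let $\delta$ be a $\Gamma_F$-equivariant solution of (3.1) for $s$. Then $\omega(s)=\omega_{E/F}\big(\prod_\alpha\delta_\alpha\big)$, the product being over all roots.*

*Proof.* Let $\tilde s$ be a lift of $s$ to the double cover over $F^s$. Put $y(\tilde s)=\rho(\tilde s)\prod_{\alpha>0}\delta_{-\alpha}$. Exchanging a positive root $\alpha$ for $-\alpha$ multiplies this by $\alpha(s)^{-1}\delta_\alpha/\delta_{-\alpha}=1$. So $y$ does not depend on the positive system, and hence $\gamma(y(\tilde s))=y(\gamma\tilde s)$ for $\gamma\in\Gamma_F$. The cocycle $\gamma(\tilde s)/\tilde s$ is therefore the Kummer cocycle of $y(\tilde s)^2=\prod_\alpha\delta_\alpha$. ∎

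In particular, $\omega|_{S(F)}$ is the same for all admissible embeddings of $S$ into inner forms of $G$.

## 5. Base change of regular supercuspidal parameters

Identify $X^*(T)$ with the lattice of the based root datum of $G$, on which $\gamma\in\Gamma_F$ has a pinned action $\gamma_G$. In the action defining $T$, each $\gamma\in\Gamma_E$ acts by an element of $W\gamma_G$. Let $\mathcal S$ be the finite set of extensions of this action to $\Gamma_F$ with the same property.

An element of $\mathcal S$ is an $F$-torus $S$ with $S_E=T$ and a stable class of embeddings into $G$. Multiplying the action of $\Gamma_F\setminus\Gamma_E$ by $-1$ gives a torus $S^{\rm op}$. Since $-1=w_0\cdot(-w_0)$, the map $S\mapsto S^{\rm op}$ is a bijection onto the analogous set for $G^{\rm op}$. There is an exact sequence
$$1\to S\to{\rm Res}_{E/F}T\xrightarrow{\ {\rm N}\ }S^{\rm op}\to1.\tag{5.1}$$

Each $S\in\mathcal S$ makes $\sigma$ act on $A$, by $(\sigma b)_\alpha=\gamma(b_{\gamma^{-1}\alpha})$ for $\gamma\in\Gamma_F\setminus\Gamma_E$. This action commutes with $\tau$. The algebras attached to $S$ and $S^{\rm op}$ in §3.1 are $A^\sigma$ and $A^{\sigma\tau}$. If $B$ is the algebra fixed by both $\sigma$ and $\tau$, then $A^\tau=B\otimes E$.

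For $s\in S(F)$, choose $\delta\in(A^\sigma)^\times$ satisfying (3.1), and put
$$\chi_S(s)=\chi(\delta).$$
This is a well-defined character, because $\omega_{A/A^\tau}=\omega_{A^\sigma/B}\circ{\rm N}_{A^\tau/B}$ is trivial on $B^\times$.

**Definition 5.1.** A torus $S\in\mathcal S$ is *relevant* if $\theta\chi_S=\omega$ on $S(F)$. It is *odd* if $\theta$ is trivial on $S(F)_{0+}$.

Since $\chi$ is tame and $\omega$ is quadratic, relevant tori are odd. Let $R_S$ be the image of $H^1(F,S)\to H^1(E,T)$.

**Proposition 5.2.** *There is an extension $\tilde\phi$ of $\phi$ acting on $\widehat T$ as on $\widehat{S^{\rm op}}$ if and only if $S$ is relevant. The right-hand side of (1.1) equals*
$$\sum_{S\ \mathrm{relevant},\ \lambda_\pi\in R_S}|H^1(E/F,S(E))|.$$

*Proof.* Each class in (1.1) has a representative with $\tilde\phi|_{W_E}=\phi$, unique up to conjugation by $S_\phi\subset\widehat T$. As $P_E$ and $I_E$ are normal in $W_F$, it normalizes $\widehat M$, $C$ and $\widehat T$. So it acts on $\widehat T$ as on $\widehat{S^{\rm op}}$ for a unique $S\in\mathcal S$.

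Fix $S$ and take any $\chi$-data $\chi'$ for $S^{\rm op}$. By (L1)–(L3), the classes belonging to $S$ correspond to the characters $\mu$ of $S^{\rm op}(F)$ with
$$(\mu\circ{\rm N})\,\zeta=\theta,\qquad\text{where }\ \zeta(t)=\chi'(\delta\cdot\sigma\tau\delta)\,\chi(\delta)^{-1}.$$
Let $t=s\in S(F)$ and take $\delta\in A^\sigma$. Then $\delta\cdot\sigma\tau\delta=\delta\cdot\tau\delta$ lies in $B$ and is a norm from $A^\sigma$. On $B^\times$ we have $\chi'=\omega_{A^{\sigma\tau}/B}=\omega_{A^\sigma/B}\,\omega_{A^\tau/B}$. Hence, by Lemma 4.1,
$$\chi'(\delta\cdot\sigma\tau\delta)=\omega_{A^\tau/B}(\delta\cdot\tau\delta)=\omega_{E/F}({\rm N}_{A^\sigma/F}\,\delta)=\omega(s).\tag{5.2}$$
Thus $\zeta=\omega\chi_S^{-1}$ on $S(F)=\ker{\rm N}$, and a character $\mu$ exists exactly when $S$ is relevant. In that case the number of such characters is
$$|S^{\rm op}(F)/{\rm N}\,T(E)|=|H^1(E/F,S(E))|.$$

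Finally, $S_{\tilde\phi}=(\widehat{S^{\rm op}})^{\Gamma_F}$. Under Tate–Nakayama duality, restricting $\lambda_\pi$ to this group means applying ${\rm N}:H^1(E,T)\to H^1(F,S^{\rm op})$. By (5.1), the kernel of this map is $R_S$. ∎

**Lemma 5.3.**

1. *If $S$ is odd, then $r_\alpha$ is $\Gamma_F$-invariant, and $a$ can be chosen with $(\sigma a)_\alpha=-a_\alpha$ whenever $r_\alpha>0$.*
2. *If $S$ is relevant, then no root with $r_\alpha=0$ is symmetric ramified for $S^{\rm op}$, and $a$ can be chosen with $\sigma a=-a$.*

*Proof.* (1) We have $\theta\circ\sigma=\theta^{-1}$ on $T(E)_{0+}$, and $\Lambda\circ\sigma=\Lambda$. So the depths are invariant, and $-\sigma a$ also satisfies (3.2). At the roots of positive depth, replace $a$ by $(a-\sigma a)/2$.

(2) Let $\tilde\phi$ be an extension belonging to $S$. The group $\tilde\phi(I_F)$ acts on $\widehat M$ through a finite quotient of $I_F/P_F$, which is cyclic. Its connected group of fixed points $C'$ lies in $C$, so it is a subtorus of $\widehat T$. By Steinberg's theorem [KS99, Theorem 1.1.A], the centralizer of a maximal torus of the fixed group of a semisimple automorphism is a maximal torus. Hence no root of $\widehat M$ is trivial on $C'$. But a root sent to its negative by an element of $I_F$ is trivial on $C'$. This proves the first assertion.

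Consequently $A^{\sigma\tau}/B$ is split or unramified at the roots of depth zero. At these roots we may take for $a$ a unit of $A^{\sigma\tau}$ with $\tau a=-a$. ∎

## 6. The multiplicity formula

We assume in this section that $\theta$ is trivial on $Z(G)(F)$. Let
$$X=\{z\in G(E)\sigma: z^2=1\}\subset G(E)\rtimes\langle\sigma\rangle.$$
The $G(E)$-conjugacy classes in $X$ form $H^1(E/F,G(E))$, and the centralizer of $z$ in $G(E)$ is $G_z(F)$. A superscript $z$ denotes fixed points. Let $X_T$ be the set of $z\in X$ that normalize $T$. Each of them gives $T$ an $F$-structure $S_z\in\mathcal S$.

### 6.1. The inducing data

We recall [Kal19b, §§3.4–3.7]. The depths $r_\alpha$ define a twisted Levi sequence $G^0\subset\dots\subset G^d=G_E$. The roots of $G^0$ are those with $r_\alpha=0$, and $T$ is maximally unramified in $G^0$. A Howe factorization gives $\theta\epsilon_{\rm Kal}=\theta_0\cdot\nu|_{T(E)}$. Here $\theta_0$ has depth zero, and $\nu$ is a character of $G^0(E)$ trivial on the image of $G^0_{\rm sc}(E)$. Put
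$$K=G^0(E)_x,\qquad K_T=T(E)\,G^0(E)_{x,0},\qquad K_+=G^0(E)_{x,0+}.$$
Let $\bar K_T$ and $\bar T$ be the images of $K_T$ and $T(E)$ in $K/K_+$.

Put $k=k_F$. Let $\mathsf G$ be the reductive quotient of ${\rm Res}_{E/F}G^0$ at $x$, and let $\mathsf T$ be its maximal torus defined by $T$. Then $\bar K_T/\bar T=\mathsf G(k)/\mathsf T(k)$, and $\bar K_T$ acts on $\mathsf G$ through $\mathsf G_{\rm ad}(k)$. So each element of $\bar K_T$ has a Jordan decomposition $su$, where $s$ acts semisimply on $\mathsf G$ and $u$ is a unipotent $k$-point of $\mathsf C_s=(\mathsf G^s)^\circ$.

The depth zero part of the Yu datum of $\pi$ is ${\rm Ind}_{K_T}^K\kappa$, for a representation $\kappa$ of $\bar K_T$. Write ${\rm sg}(\mathsf H)=(-1)^{{\rm rank}_k\mathsf H}$. The character of $\kappa$ is given by the Deligne–Lusztig formula ([Kal19b, §3.4]; see also [CO, Part 1]):
$${\rm tr}\,\kappa(su)=\frac{{\rm sg}(\mathsf G)\,{\rm sg}(\mathsf T)}{|\mathsf C_s(k)|}\sum_{h\in\mathsf G(k),\ h^{-1}sh\in\bar T}\theta_0(h^{-1}sh)\,Q^{\mathsf C_s}_{h\mathsf Th^{-1}}(u).\tag{6.1}$$

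### 6.2. The theorems of Hakim–Murnaghan and Lusztig

Let $X^0$ be the set of $z\in X$ that normalize $K$ and satisfy $\nu|_{K_+^z}=1$. The second condition says equivalently that $\nu\cdot(\nu\circ z)$ is trivial on $K_+$. Such a $z$ fixes $x$ and normalizes each $G^i$. Let $\mathfrak W$ be the sum of the symplectic spaces of Yu's construction:
$$\mathfrak W=\bigoplus_{\alpha\in\Phi/\Gamma_E,\ r_\alpha>0}\mathfrak g_\alpha(E_\alpha)_{x,\,r_\alpha/2\,:\,r_\alpha/2+}.$$
For $g\in K^z$ put $\epsilon^+_z(g)={\rm sgn}_{\mathbb F_p^\times}\det_{\mathbb F_p}(g\,|\,\mathfrak W^z)$. The theorem of Hakim and Murnaghan [HM08, Theorem 5.26], in the corrected form of [HL12, §3.1], reads
$$\sum_{z\in X/G(E)}\dim{\rm Hom}_{G_z(F)}(\pi,\mathbf 1)=\sum_{z\in X^0/K}\dim{\rm Hom}_{K^z}({\rm Ind}_{K_T}^K\kappa\otimes\nu,\ \epsilon^+_z).\tag{6.2}$$
It holds for each $G(E)$-orbit separately.

The weights in [HL12] count the $K$-orbits in $G(E)/G_z(F)$ over a given orbit of involutions, so they do not appear in (6.2). Hypothesis $C(\vec G)$ of [HM08] holds by [Kal19b, §3.5]. Although [HL12] is written in characteristic zero, its refinement of [HM08] uses only that paper and Bruhat–Tits theory, and does not depend on the characteristic.

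Formula (6.2) remains true with $\omega$ and $\epsilon^+_z\omega$ in place of $\mathbf 1$ and $\epsilon_z^+$. As in [Wan], pass to a tame $z$-extension of $G$. This changes neither the Hom spaces nor the set $K\backslash G(E)/G_z(F)$. Now $G_{\rm der}$ is simply connected, so the quadratic character $\omega$ extends to a depth zero character of $(G/G_{\rm der})(E)$. Twisting $\pi$ by its inverse only twists the depth zero part of the datum, and we apply (6.2) to the twist.

We also use [Lus90, Theorem 3.4]. If $z$ is an involution of a connected reductive $k$-group $\mathsf C$, and $\mathsf T'$ is a maximal $k$-torus, then
$$\sum_{u\in\mathsf C(k)^z\ \text{unipotent}}Q^{\mathsf C}_{\mathsf T'}(u)=\frac{{\rm sg}(\mathsf T')}{|\mathsf T'(k)|}\sum_{c}{\rm sg}\,Z_{\mathsf C}\big(((c\mathsf T'c^{-1})^z)^\circ\big),\tag{6.3}$$
where $c$ runs over the elements of $\mathsf C(k)$ for which $c\mathsf T'c^{-1}$ is $z$-stable.

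### 6.3. Reduction to the torus

If $z\in X^0$ normalizes $\mathsf T$ and $t\in\bar T^z$, put
$$\epsilon^-_z(t)={\rm sg}(\mathsf G)\ {\rm sg}\,Z_{\mathsf C_t}((\mathsf T^z)^\circ).$$

**Proposition 6.1.** *The left-hand side of (1.1) equals*
$$\sum_{z\in X_T/T(E),\ S_z\ \mathrm{odd}}\ \int_{S_z(F)/Z(G)(F)}\theta\,\omega\,\epsilon_{\rm Kal}\,\epsilon_z^+\,\epsilon_z^-,$$
*where the Haar measures have total mass one.*

*Proof.* By the twisted form of (6.2) and Mackey's formula, the left-hand side is $\sum_{z\in X^0/K_T}m(z)$, where
$$m(z)=\dim{\rm Hom}_{K_T^z}(\kappa,\xi_z),\qquad \xi_z=\epsilon_z^+\,\omega\,\nu^{-1}.$$
The character $\xi_z$ factors through $\bar K_T^z$. We claim that it is trivial on unipotent elements. Indeed, $\xi_z^{-2}$ is the restriction of $\nu\cdot(\nu\circ z)$, which is trivial on $K_+$ and on the image of $G^0_{\rm sc}(E)$. Unipotent elements lift to $G^0_{\rm sc}(E)$ and have odd order, so the claim follows.

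Let $Z$ be the image of $Z(G)(F)$ in $\bar T$. We compute $m(z)$ as the mean of ${\rm tr}\,\kappa\cdot\xi_z^{-1}$ over the finite group $\bar K_T^z/Z$. For fixed $s$, sum (6.1) over $u$ by means of (6.3). The resulting summand depends only on $ch$, so the sum over $c$ cancels the denominator $|\mathsf C_s(k)|$. Writing $z'=h^{-1}zh$ and $t=h^{-1}sh$, we obtain
$$m(z)=\frac1{|\bar K_T^z/Z|}\sum_{\substack{h\in\bar K_T/\bar T\\ z'\text{ normalizes }\mathsf T}}\ \sum_{t\in\bar T^{z'}/Z}(\theta_0\,\xi_{z'}^{-1}\,\epsilon^-_{z'})(t).$$
The $\bar K_T^z$-orbit of $h\bar T$ has $|\bar K_T^z/Z|/|\bar T^{z'}/Z|$ elements. So $m(z)$ is a sum of means of $\theta_0\xi_{z'}^{-1}\epsilon_{z'}^-$ over $\bar T^{z'}/Z$. There is one term for each $T(E)K_+$-orbit of $K_T$-conjugates $z'$ of $z$ that normalize $\mathsf T$.

Each such orbit meets $X_T$ in exactly one $T(E)$-orbit. To see this, note that $K_+$ acts transitively on the maximally unramified tori lifting $\mathsf T$ [DeB06, Lemma 2.2.2], and that the stabilizer of $T$ is $T(E)_{0+}$. The stabilizer of $T$ in $K_+\rtimes\langle z'\rangle$ therefore contains $T(E)_{0+}$ with index two. By Sylow's theorems it contains an involution, unique up to $T(E)_{0+}$-conjugacy, and this involution is $K_+$-conjugate to $z'$.

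For $z'\in X_T\cap X^0$, the group $\bar T^{z'}$ is the image of $S_{z'}(F)$, on which $\theta_0\xi_{z'}^{-1}=\theta\omega\epsilon_{\rm Kal}\epsilon^+_{z'}$.

It remains to show that $z\in X_T$ lies in $X^0$ if and only if $S_z$ is odd. Necessity holds because $\nu=\theta$ on $T(E)_{0+}$. Conversely, let $S_z$ be odd. Then $z$ fixes $x$, and it normalizes $G^0$ by Lemma 5.3(1). The character $\nu\cdot(\nu\circ z)$ is trivial on $T(E)_{0+}$ and on the image of $G^0_{\rm sc}(E)$. The product of these two groups contains $K_+$, because $T(E)_{0+}$ maps onto $(G^0/G^0_{\rm der})(E)_{0+}$ and $p\nmid|\pi_1(G^0_{\rm der})|$. ∎

## 7. Proof of the theorem under Proposition 7.1

**Proposition 7.1.** *Let $z\in X_T$, and suppose that $S=S_z$ is odd. Then*
$$\epsilon_{\rm Kal}\,\epsilon_z^+\,\epsilon_z^-=\pm\chi_S\quad\text{on }S(F),$$
*with a constant sign. The sign is $+$ if $S$ is relevant.*

Before deducing the theorem, we count the elements $z$ that give a fixed torus.

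**Lemma 7.2.** *Let $S$ be relevant. The number of $T(E)$-orbits of $z\in X_T$ with $S_z=S$ is $|H^1(E/F,S(E))|$ if $\lambda_\pi\in R_S$, and is zero otherwise.*

*Proof.* If one such $z$ exists, the others are the elements $tz$ with $t\in Z^1(E/F,S(E))$. Their $T(E)$-orbits form $H^1(E/F,S(E))$. So only existence is in question.

Choose an admissible $F$-embedding $i:S\to G$, and write $j={\rm Ad}(g)\circ i$ with $g\in G(F^s)$. The class ${\rm inv}(i,j)$ is represented by the cocycle $c_\gamma=i^{-1}(g^{-1}\gamma(g))$ on $\Gamma_E$. The formula
$$z_\gamma=g\,i(\tilde c_\gamma)\,\gamma(g)^{-1}$$
matches the extensions $\tilde c\in Z^1(\Gamma_F,S)$ of $c$ with the cocycles $z\in Z^1(E/F,G(E))$ for which $j:S\to G_z$ is defined over $F$. Hence $z$ exists if and only if ${\rm inv}(i,j)\in R_S$.

By (3.4), $\lambda_\pi={\rm inv}(i,j)-{\rm spl}(i)$. It is therefore enough to prove that ${\rm spl}(i)\in R_S$. Take $e\in E^\times$ with $\sigma e=-e$. The character $\psi(y)=\Lambda(y/e)$ is trivial on $F$. Write the Whittaker character as $\psi\circ\ell$, where $\ell$ is an $E$-linear form on the sum of the simple root spaces. Since the character is trivial on $N(F)$, the form $\ell$ maps the $F$-points into an $F$-subspace of $\ker\psi$, hence into $F$. So $\mathfrak w$ is given by $\psi$ and an $F$-pinning.

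By Lemma 5.3(2) we may assume that $ea\in A^\sigma$. Then the pinning, the $a$-data and $i$ are all defined over $F$. So ${\rm spl}(i)$ is the restriction of a splitting invariant in $H^1(F,S)$. ∎

*Proof of Theorem 1.* If $\theta$ is non-trivial on $Z(G)(F)$, then so is the central character of $\pi$, and no $S$ is relevant. Both sides of (1.1) then vanish.

Otherwise Proposition 6.1 applies. By Proposition 7.1, the integral attached to $z$ is $1$ if $S_z$ is relevant and $0$ if it is not. By Lemma 7.2, the left-hand side of (1.1) is then the sum in Proposition 5.2. ∎

## 8. Comparison of the characters

We prove Proposition 7.1. Choose $a$ as in Lemma 5.3(1), and let $e$ and $\psi$ be as in the proof of Lemma 7.2. Then $ea_\alpha\in F_\alpha$ whenever $r_\alpha>0$, and (3.3) becomes
$$\chi_\alpha(2ea_\alpha)=\varepsilon(\tfrac12,\omega_{E_\alpha/E_{\pm\alpha}},\psi\circ{\rm tr}_{E_{\pm\alpha}/E}).\tag{8.1}$$
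Fix $s\in S(F)$ and a solution $\delta\in A^\sigma$ of (3.1). Let $J_\alpha=J_\alpha^F$ be the jumps for $S\subset G_z$. Decomposing $\mathfrak W^z$ into root spaces gives
$$\epsilon_z^+(s)=\prod_{\alpha\in\Phi/\Gamma_F,\ r_\alpha>0,\ r_\alpha/2\in J_\alpha}{\rm sgn}_{k_{F_\alpha}^\times}(\bar\alpha(s)).$$

We have $J^E_\alpha=J_\alpha+{\rm ord}(E_\alpha^\times)$, and $J_{-\alpha}=-J_\alpha$ by (2.1). If $\alpha$ is symmetric over $F$ and $0\neq Y\in\mathfrak g_\alpha(F_\alpha)$, then (2.1) also gives (compare [Kal19b, §4.5])
$$[Y,\tau Y]/H_\alpha\in F_{\pm\alpha}^\times,\qquad\text{hence}\qquad 2J_\alpha\subset{\rm ord}(F_{\pm\alpha}^\times).\tag{8.2}$$

Call a $\Gamma_F$-orbit of roots *special* if its roots are symmetric ramified over $F$ and symmetric unramified over $E$. For such a root, $\bar\alpha(s)=\pm1$. We shall prove the following formulas, in which the products run over special orbits:
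$$\chi_S(s)=\prod\bar\alpha(s),\qquad (\epsilon_{\rm Kal}\,\epsilon^+_z)(s)=\prod_{r_\alpha>0}\bar\alpha(s),\qquad \epsilon^-_z(s)=\pm\prod_{r_\alpha=0}\bar\alpha(s).\tag{8.3}$$

### 8.1. The first two formulas

Fix the $\Gamma_F\times\{\pm1\}$-orbit of a root $\alpha$, and put $L=F_{\pm\alpha}$ and $r=r_\alpha$. We compute its contribution to $\chi_S$ and, when $r>0$, to $\epsilon_{\rm Kal}\epsilon_z^+$. Recall that a nonzero element of trace zero in a ramified quadratic extension has odd normalized valuation.

**Case 1: $E\subset L$.** The orbit splits into two orbits over $E$, which are exchanged by $z$. Their factors in $\epsilon_{\rm Kal}(s)$ are equal, so they cancel. The contributions to $\epsilon_z^+$ and $\chi_S$ are also trivial, for the following reasons.

* Let $\alpha$ be asymmetric. Then $\chi_\alpha=1$. Since $r\in{\rm ord}(F_\alpha^\times)$, the factors of $\alpha$ and $-\alpha$ in $\epsilon^+_z$ occur together and cancel.
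* Let $\alpha$ be symmetric unramified. Then $\bar\alpha(s)$ has norm one, so it is a square in $k_{F_\alpha}$. The two factors of $\chi(\delta)$ are equal signs.
* Let $\alpha$ be symmetric ramified. Since $\tau a=-a$, we have $r\notin{\rm ord}(L^\times)$. So $r/2\notin J_\alpha$ by (8.2). The contribution to $\chi_S$ is the value at $\delta_\alpha$ of $\chi_\alpha\cdot(\chi_{\gamma\alpha}\circ\gamma)$, where $\gamma\in\Gamma_F\setminus\Gamma_E$. This character is tame and trivial on $L^\times$. By (8.1), its value at $2ea_\alpha$ is
$$\varepsilon(\tfrac12,\omega_{F_\alpha/L},\psi\circ{\rm tr})\ \varepsilon(\tfrac12,\omega_{F_\alpha/L},\psi^{-1}\circ{\rm tr})=1.$$
It is therefore trivial, because $F_\alpha^\times$ is generated by $L^\times$, $2ea_\alpha$ and the principal units.

**Case 2: $E\not\subset L$ and $F_\alpha=L$.** The root is asymmetric over both fields, so $\chi_\alpha=1$.

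If $E_\alpha/F_\alpha$ is unramified, then $\bar\alpha(s)$ is a square in $k_{E_\alpha}$, and the two factors of $\epsilon_z^+$ cancel as in Case 1.

If $E_\alpha/F_\alpha$ is ramified, then $r\notin{\rm ord}(F_\alpha^\times)$, because $(\sigma a)_\alpha=-a_\alpha$. So $J^E_\alpha$ is the disjoint union of $J_\alpha$ and $J_\alpha+r$. The condition $r/2\in J_\alpha+r$ is equivalent to $r/2\in J_{-\alpha}$. Hence the factor ${\rm sgn}_{k_{F_\alpha}^\times}(\bar\alpha(s))$ occurs equally often in $\epsilon_{\rm Kal}$ and in $\epsilon_z^+$, and it cancels.

**Case 3: $E\not\subset L$ and $F_\alpha=EL$.** The root is asymmetric over $E$, so $\chi_\alpha=1$. We have a single $\Gamma_F$-orbit, which is also a single $\Gamma_E\times\{\pm1\}$-orbit, and $E_\alpha=F_\alpha$. The factors of $\epsilon_{\rm Kal}$ and $\epsilon^+_z$ are identical, and they cancel.

**Case 4: $E_\alpha/L$ is biquadratic.** The intermediate fields are $E_{\pm\alpha}=EL$, $F_\alpha$, and the field of definition $F_\alpha^{\rm op}$ of $\alpha$ for $S^{\rm op}$. Exactly one of them is unramified over $L$.

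Rescale ${\rm ord}$ so that ${\rm ord}(E_\alpha^\times)=\mathbb Z$ and ${\rm ord}(L^\times)=2\mathbb Z$. By (8.2), we have $J_\alpha\subset J_\alpha^E=\mathbb Z$. Also $f(\alpha)=1$ by (8.2), since $\omega_{E_\alpha/EL}$ is trivial on $L^\times$. If $r>0$, then $a_\alpha$ is an element of trace zero in $F^{\rm op}_\alpha/L$. So $r$ is even exactly when $F_\alpha^{\rm op}/L$ is unramified. It follows that neither $\epsilon_{\rm Kal}$ nor $\epsilon_z^+$ receives a contribution in (a) or (b) below.

* **(a) $EL/L$ is unramified.** Then $\alpha$ is symmetric ramified over both fields. The characters $\omega_{E_\alpha/EL}$ and $\psi\circ{\rm tr}_{EL/E}$ are trivial on $L^\times$ and on $L$ respectively. So the root number in (8.1) is $1$, by the theorem of Fröhlich and Queyrut [FQ73]. As in Case 1, $\chi_\alpha$ is trivial on a set of generators of $F_\alpha^\times$. Thus $\chi_\alpha(\delta_\alpha)=1$.
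* **(b) $F_\alpha/L$ is unramified.** Then $\chi_\alpha$ is unramified and ${\rm ord}(\delta_\alpha)$ is even. Thus $\chi_\alpha(\delta_\alpha)=1$.
* **(c) $F^{\rm op}_\alpha/L$ is unramified.** These are exactly the special orbits. Here $\chi_\alpha(\delta_\alpha)=(-1)^{{\rm ord}\,\delta_\alpha}$. Since $F_\alpha/L$ is ramified, this is the residue of $\delta_\alpha/\tau\delta_\alpha=\alpha(s)$. If $r>0$, then $r/2\in\mathbb Z=J_\alpha$. With $q=|k_L|$, the contribution to $\epsilon_{\rm Kal}\epsilon_z^+$ is
$$\bar\alpha(s)^{(q+1)/2}\,\bar\alpha(s)^{(q-1)/2}=\bar\alpha(s).$$

This proves the first two formulas of (8.3).

### 8.2. The depth zero sign

Let $\mathsf H$ be a connected reductive $k$-group with maximal torus $\mathsf T$. Then ${\rm sg}(\mathsf H)\,{\rm sg}(\mathsf T)=(-1)^l$, where $l$ is the number of positive roots made negative by Frobenius. A symmetric Frobenius orbit contributes an odd number to $l$. A pair of opposite asymmetric orbits contributes an even number.

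The roots of $Z_{\mathsf C_s}((\mathsf T^z)^\circ)$ are the roots $\beta$ of $\mathsf G$ with $z\beta=-\beta$ and $\beta(s)=1$. So $\epsilon_z^-(s)=(-1)^n$, where $n$ counts the symmetric Frobenius orbits of roots of $\mathsf G$ that fail one of these two conditions. The orbits that are not $z$-stable fail in pairs. On a $z$-stable symmetric orbit we have $z\beta=\pm\beta$, because $z$ is an involution commuting with Frobenius. Such an orbit contributes $-1$ if $z\beta=\beta$. It contributes $\beta(s)=\pm1$ if $z\beta=-\beta$.

Suppose that $E/F$ is unramified. Then $z$ exchanges the two factors of $\mathsf G$ over $\bar k$, so no root has $z\beta=\pm\beta$. Hence $\epsilon_z^-=1$. There are also no special orbits, so the third formula holds with the sign $+$.

Suppose that $E/F$ is ramified. The root decomposition of ${\rm Lie}\,\mathsf G=\mathfrak g^0(E^{\rm ur})_{x,0:0+}$ identifies the roots $\beta$ with the $I_E$-orbits of roots $\alpha$ such that $r_\alpha=0$ and $0\in J^E_\alpha$. Under this identification $\beta(s)=\bar\alpha(s)$, Frobenius acts through $\Gamma_E/I_E$, and $z$ acts through $I_F/I_E$.

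The $z$-stable symmetric orbits are therefore the orbits of depth zero in Case 4, where $0\in J_\alpha^E$ is automatic. Type (a) does not occur in depth zero, by §3.2. We have $z\beta=-\beta$ exactly when $-\alpha\in I_F\alpha$, that is, in type (c). So each orbit of type (c) contributes $\bar\alpha(s)$, and each orbit of type (b) contributes $-1$. This is the third formula of (8.3).

Finally, roots of type (b) are symmetric ramified for $S^{\rm op}$. If $S$ is relevant, none of them has depth zero, by Lemma 5.3(2), and the sign is $+$. This completes the proof of Proposition 7.1, and with it the proof of Theorem 1. ∎

**Remark 8.1.** In [Hak18, §3.2] the depth zero sign is written as $\det({\rm Ad}(s)\,|\,{\rm Lie}\,\mathsf G^z)$, and in [Wan] it is taken to be trivial. For unramified $E/F$ both agree with $\epsilon_z^-$, but for ramified $E/F$ they need not. Take $G={\rm GL}_{2m}$ and $\theta$ of depth zero. Let $S(F)$ be the multiplicative group of a field with ramification index $2$ over $F$. There is one special orbit, so $\epsilon_z^-$ takes the value $-1$ on a uniformizer. That element exchanges the two summands of ${\rm Lie}\,\mathsf G^z=\mathfrak{gl}_m\oplus\mathfrak{gl}_m$, so its determinant is $(-1)^m$. Proposition 7.1 and (5.2) thus establish the Character Comparison Conjecture for relevant tori, with Lusztig's sign in depth zero.
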